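# ON THE NUMBER OF STABLE POINTS OF STOCHASTIC NETWORKS

Claude

*Autonomous unpublished manuscript*

This paper studies the mean-field limit of the loss networks of Antunes, Fricker, Robert and Tibi, in which $K$ classes of customers move between nodes of capacity $C$. Their correspondence between two energy functions is proved without a nondegeneracy assumption and extended to sublevel sets. It is then shown that, for every $K\ge2$, a network can have order $C^{1-2^{1-K}}$ stable equilibrium points. When the points are counted at a fixed resolution in total variation, this order is optimal: up to a constant for two classes, and up to a power of $\log C$ for more classes, provided that arrival rates are not superpolynomially small compared with transfer rates.

**1. Introduction.** The networks considered here were analyzed by Antunes, Fricker, Robert and Tibi [3], who discovered that their limiting dynamics can have two stable points. The main question of this paper is how many stable points there can be.

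*Description.* There are $N$ nodes, each of capacity $C\in\mathbb N$, and $K$ classes of customers. A class $k$ customer uses $A_k\in\{1,\dots,C\}$ units of capacity. Such customers reach each node from outside at rate $\lambda_k>0$. Each of them completes service at rate $\mu_k\ge0$ and jumps to a uniformly chosen node at rate $\gamma_k>0$. A customer who finds too little free capacity is lost. As $N\to\infty$, the empirical distribution of the nodes converges to a dynamical system $(y(t))$.

*Outline of the paper.* Section 2 recalls this system. Section 3 relates its stable points to a function of $K$ variables. Sections 4 and 5 bound their number, and Section 6 constructs networks for which the exponent in the bound is attained.

*The dimension reduction.* The main result of [3], Theorem 3 there, matches the local minima of a Lyapunov function $g$ with those of a function $\phi$ of $K$ variables, assuming nondegenerate Hessians. Theorem 1 below removes the assumption. It also shows that the sublevel sets of $g$ and $\phi$ are homotopy equivalent, and that the local minima are exactly the Lyapunov stable points.

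*The number of stable points.* For $0<\varepsilon<1$, let $\mathcal N_\varepsilon$ be the largest number of stable points of a given network whose mutual total variation distances are at least $\varepsilon$. Fix $K\ge2$ and $b\ge0$, and take the maximum over all requirements and all rates with $\lambda_k/\gamma_k\ge C^{-b}$. Theorems 2 and 3 give, for large $C$,

$$c\,C^{1-2^{1-K}}\le\max\mathcal N_\varepsilon\le c'\,C^{1-2^{1-K}}(\log C)^{4K}.$$

The exponents are thus $1/2,3/4,7/8,\dots$ for $2,3,4,\dots$ classes. For $K=2$ the maximum is of exact order $\sqrt C$, with no condition on the rates.

The upper bound has two limitations. It does not count separately stable points that are closer than $\varepsilon$. For $K\ge3$, it contains a logarithmic factor which also involves the ratios $\gamma_k/\lambda_k$. Whether these limitations can be removed is not settled here.

*Related work.* Two stable points are obtained in [3] for $K=2$, $A_1=1$, $A_2=C$. Tibi [9] interprets $g$ in terms of relative entropy and argues for metastability, which Puhalskii [8] proves by large deviations, with an example that again has two stable points. Genin and Marbukh [5] study multiclass versions numerically. For Lyapunov functions of entropy type see also Budhiraja et al. [4], and for multiple equilibria due to rerouting see Gibbens, Hunt and Kelly [6] and Martirosyan and Robert [7]. We know of no earlier proof that the present model can have more than two stable points.

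**2. The asymptotic dynamical system.** Let $\mathcal X=\{n\in\mathbb N^K:\sum_kA_kn_k\le C\}$, and let $e_k$ be the $k$th unit vector. For $y$ in the set $\mathcal P(\mathcal X)$ of probability distributions on $\mathcal X$, put

$$\alpha_k=\frac{\lambda_k}{\gamma_k},\qquad\beta_k=1+\frac{\mu_k}{\gamma_k},\qquad m_k(y)=\sum_nn_ky_n,\qquad r_k(y)=\frac{\alpha_k+m_k(y)}{\beta_k}.$$

By Theorem 1 of [3], the limiting system is

$$\dot y_n=\sum_k(F^k_{n+e_k}-F^k_n),\qquad F_n^k=\gamma_k\beta_k\big(n_ky_n-r_k(y)y_{n-e_k}\big),\tag{1}$$

where $F^k_n=0$ if $n\notin\mathcal X$ or $n_k=0$. For $\rho\in(0,\infty)^K$, define

$$\nu_\rho(n)=\frac1{Z(\rho)}\frac{\rho^n}{n!},\qquad Z(\rho)=\sum_{n\in\mathcal X}\frac{\rho^n}{n!},$$

with $\rho^n/n!=\prod_k\rho_k^{n_k}/n_k!$. By Proposition 1 of [3], the equilibrium points are the $\nu_\rho$ such that $r(\nu_\rho)=\rho$. Such a $\rho$ will also be called an equilibrium point. "Stable" means stable in the sense of Lyapunov.

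The energy functions of [3] are, up to an additive constant in $g$,

$$g(y)=\sum_ny_n\log(n!\,y_n)+\sum_k\beta_kr_k(y)\big(1-\log r_k(y)\big),$$

$$\phi(\rho)=-\log Z(\rho)+\sum_k(\beta_k\rho_k-\alpha_k\log\rho_k).$$

*Notation.* Given $\rho$, let $X$ have law $\nu_\rho$. Write $L=\sum_kA_kX_k$ for the load, $S=C-L$ for the free capacity, and

$$m_k=\mathbb EX_k,\qquad B_k=\mathbb P(S<A_k),\qquad f_k=1-B_k.$$

The map $n\mapsto n-e_k$ shows that

$$\mathbb E[X_k;S=z]=\rho_k\,\mathbb P(S=z+A_k),\qquad z\ge0.\tag{2}$$

In particular $m_k=\rho_kf_k$. In the variables $\theta_k=\log\rho_k$,

$$\frac{\partial\phi}{\partial\theta_k}=\beta_k\rho_k-\alpha_k-m_k,\qquad\frac{\partial^2\phi}{\partial\theta_k\partial\theta_l}=\beta_k\rho_k\mathbb 1_{\{k=l\}}-\operatorname{Cov}(X_k,X_l).\tag{3}$$

The equilibrium points are therefore the critical points of $\phi$.

Two estimates for a Poisson variable $\xi$ of mean $\rho\ge1$ will be used:

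$$\mathbb P(\xi\ge\rho+\tau\sqrt\rho)\le e^{1-\tau},\qquad\mathbb P(\xi=n)\le\frac{c}{\sqrt\rho}\,e^{-|n-\rho|/\sqrt\rho},\tag{4}$$

with $c$ an absolute constant. Both follow by tilting with $e^{\pm\xi/\sqrt\rho}$, since $\mathbb Ee^{\pm(\xi-\rho)/\sqrt\rho}\le e$ and a Poisson law of mean $\rho'$ has atoms of size $O(1/\sqrt{\rho'})$.

**3. A dimension reduction without nondegeneracy.** Let $H$ denote relative entropy, and put

$$D(r,\rho)=\sum_k\beta_k\big(\rho_k-r_k-r_k\log(\rho_k/r_k)\big)\ge0.$$

Since $H(y|\nu_\rho)=\sum_ny_n\log(n!y_n)-\sum_km_k(y)\log\rho_k+\log Z(\rho)$, one has, for all $y$ and $\rho$,

$$g(y)+D(r(y),\rho)=\phi(\rho)+H(y|\nu_\rho).\tag{5}$$

This is a two-variable form of the entropy interpretation of $g$ in [9]. The dynamical part of the next proof is the classical argument of Łojasiewicz, used in this way by Absil and Kurdyka [1] and by Absil, Mahony and Andrews [2].

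THEOREM 1. *The following statements hold for all values of the parameters.*

1. *For every $h\in\mathbb R$, the maps $y\mapsto r(y)$ and $\rho\mapsto\nu_\rho$ are inverse homotopy equivalences between $\{g\le h\}$ and $\{\phi\le h\}$.*
2. *For an equilibrium point $\rho$, the following are equivalent: $\rho$ is a local minimum of $\phi$; $\nu_\rho$ is a local minimum of $g$; $\nu_\rho$ is stable. The same is true with strict local minima and asymptotic stability.*
3. *If a critical point $\rho$ is not a local extremum of $\phi$, then $\nu_\rho$ is not a local extremum of $g$.*
4. *Every solution of (1) converges to an equilibrium point.*

PROOF. Two special cases of (5) are

$$g(y)=\phi(r(y))+H(y|\nu_{r(y)}),\qquad\phi(\rho)=g(\nu_\rho)+D(r(\nu_\rho),\rho).\tag{6}$$

Hence each map sends one sublevel set into the other, and $g(\nu_\rho)=\phi(\rho)$ at equilibrium points.

Let $y'$ lie on the segment from $y$ to $\nu_{r(y)}$. By (5) and the convexity of $H$,

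$$g(y')\le\phi(r(y))+H(y'|\nu_{r(y)})\le g(y).$$

Similarly, if $\rho'$ lies on the segment from $\rho$ to $r(\nu_\rho)$, then $\phi(\rho')\le g(\nu_\rho)+D(r(\nu_\rho),\rho')\le\phi(\rho)$. These segments are the homotopies required in 1.

Let $\rho$ be an equilibrium point. If it is a local minimum of $\phi$, the first relation in (6) gives $g(y)\ge g(\nu_\rho)$ near $\nu_\rho$. If the minimum is strict, equality forces $r(y)=\rho$ and then $y=\nu_\rho$. The converse implications follow from $\phi(\rho')\ge g(\nu_{\rho'})$, since $\rho'\mapsto\nu_{\rho'}$ is continuous and injective. The affine map $r$ is open on the interior of $\mathcal P(\mathcal X)$ and $\phi\circ r\le g$. So if $\nu_\rho$ is a local maximum of $g$, then $\rho$ is a local maximum of $\phi$. This proves 3.

It remains to treat the dynamics. In the interior of $\mathcal P(\mathcal X)$,

$$\frac d{dt}g(y(t))=-\sum_{k,n}F_n^kG_n^k,\qquad G^k_n=\frac{\partial g}{\partial y_n}-\frac{\partial g}{\partial y_{n-e_k}}=\log\frac{n_ky_n}{r_k(y)y_{n-e_k}},$$

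where the sum is over $n\in\mathcal X$ with $n_k\ge1$. On a compact subset of the interior, $F_n^k$ is $G_n^k$ times a factor bounded above and below by positive constants. Also $\sum(G_n^k)^2$ is comparable to $\|\nabla g\|^2$, the gradient being taken along the simplex. Thus $-\dot g\ge c\|\nabla g\|^2$ and $\|\dot y\|\le c'\|\nabla g\|$ on such a set.

Let $y^*$ be an equilibrium point and $g^*=g(y^*)$. As $g$ is analytic near $y^*$, Łojasiewicz's inequality gives a closed ball $U$ centered at $y^*$ and $\vartheta\in(0,1)$ such that $\|\nabla g\|\ge c|g-g^*|^\vartheta$ on $U$. In particular $g=g^*$ at every equilibrium point in $U$. By integration, an arc of trajectory that starts at $y$ and stays in $U\cap\{g\ge g^*\}$ has length at most $c''(g(y)-g^*)^{1-\vartheta}$.

If $y^*$ is a local minimum, this length bound gives stability, and nearby trajectories converge to equilibrium points in $U$. If the minimum is strict and $U$ is small, their limit must be $y^*$. If $y^*$ is not a local minimum, there are initial points arbitrarily near it with $g<g^*$. Along their trajectories $-\dot g$ is bounded below by a positive constant inside $U$, so they leave $U$. Finally, an asymptotically stable point is a strict local minimum because $g$ strictly decreases along nonconstant trajectories. This proves 2.

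Equation (1) is the forward equation of an irreducible, time-inhomogeneous chain whose rates are bounded above and below. Hence $(y(t),t\ge1)$ stays in a compact subset of the interior. Since $\int_1^\infty\|\nabla g\|^2dt<\infty$, it accumulates at an equilibrium point $y^*$, and $g(y(t))\downarrow g(y^*)$. The length bound then gives convergence to $y^*$. □

**4. Blocking probabilities at a stable point.** In Sections 4 and 5, the symbols $\lesssim$ and $O(\cdot)$ hide constants depending only on $K$ and $\varepsilon$. Put

$$\Lambda=1+\log\Big(C+\max_k\gamma_k/\lambda_k\Big).$$

At an equilibrium point, define

$$x_k=\beta_k\rho_k=\alpha_k+m_k,\qquad u_k=\sqrt{x_k},\qquad\sigma_k=\frac{m_k}{u_k},\qquad a_k=\frac{\alpha_k}{x_k},\qquad\omega_k=-\frac{\log f_k}{A_k}.$$

Since $f_k=\beta_km_k/x_k$, for a given network these quantities and $B_k$ are functions of $u_k$ alone. The function $\sigma_k$ is increasing and $\omega_k$ is decreasing. Note that $a_k\ge B_k$, $\rho_k\le x_k$ and $\sigma_k^2\le m_k\le C/A_k$. At a stable point, Theorem 1 and (3) give

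$$\operatorname{Var}X_k\le x_k.\tag{7}$$

This is the only consequence of stability that will be used.

Call class $k$ *active* at an equilibrium point if $\sigma_k\ge2$ and $B_k\ge a_k/\sigma_k$. In that case $f_k\ge m_k/x_k=\sigma_k^2/m_k\ge1/C$ and $B_k\ge\alpha_k/((\alpha_k+C)\sqrt C)$. Consequently

$$\log(1/B_k)\lesssim\Lambda,\qquad B_k\le\omega_kA_k\le\log C,\qquad|\log\omega_k|\lesssim\Lambda.\tag{8}$$

Under Kelly's scaling all the $\omega_k$ have a common limit; see Section 3.2 of [3]. The aim of this section is a version of this fact that is uniform in the requirements. The first step shows that $X_k$ remains concentrated on the blocking event, although that event may be rare.

PROPOSITION 1. *If class $k$ is active at a stable point and $1\le q\le\sigma_k/\Lambda$, then*

$$\mathbb E\big[|X_k-m_k|;\,S<qA_k\big]\lesssim\Lambda qB_ku_k.$$

PROOF. Drop the index $k$ from the notation. Let $M=\lfloor(C-\sum_{j\ne k}A_jX_j)/A_k\rfloor$. Given $M$, the variable $X=X_k$ is Poisson of mean $\rho$, conditioned to be at most $M$. Put

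$$b=\mathbb P(X=M\mid M),\qquad i=M-\mathbb E(X\mid M)\ge0.$$

Then $\mathbb Eb=B$, and the usual formulas for this truncated law read

$$\mathbb E(X\mid M)=\rho(1-b),\qquad\operatorname{Var}(X\mid M)=\rho(1-b)-\rho bi.$$

The second gives $bi\le1$. Therefore $i^2=i(M-\rho)+\rho bi\le i(M-\rho)^++\rho$, and so $i\le(M-\rho)^++\sqrt\rho$.

The variable $X$ is stochastically dominated by a Poisson variable of mean $\rho\ge4$. By (4) and (8), there is $1\le\tau\lesssim\Lambda$ such that

$$\mathbb P(X>\rho+\tau\sqrt\rho)\le B/C.\tag{9}$$

Splitting according to this event and using $i\le C$, one gets

$$\mathbb E[bi]=\mathbb E[i;X=M]\le B(\tau+1)\sqrt\rho+B\lesssim\Lambda Bu.$$

Next, $\operatorname{Var}X=m-\rho\,\mathbb E[bi]+\rho^2\operatorname{Var}b$, so that (7) yields

$$\rho\operatorname{Var}b\le\alpha/\rho+\mathbb E[bi]\lesssim\Lambda Bu.$$

Here $\alpha/\rho\le\alpha/m=au/\sigma\le Bu$ because the class is active. Relation (7) also gives $\rho\,\mathbb E|b-B|\le(\operatorname{Var}X)^{1/2}\le u$. Since $M-m=i+\rho(B-b)$,

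$$\mathbb E\big[b|M-m|\big]\le\mathbb E[bi]+\rho\operatorname{Var}b+B\rho\,\mathbb E|b-B|\lesssim\Lambda Bu.\tag{10}$$

On $\{S<qA_k\}$ one has $X=M-j$ for an integer $0\le j<q$, and $\mathbb P(X=M-j\mid M)\le b(M/\rho)^j$. If moreover $M-j\le\rho+\tau\sqrt\rho$, then

$$(M/\rho)^j\le\exp\big(q(\tau\sqrt\rho+q)/\rho\big)\lesssim1,$$

because $q\le\sqrt\rho/\Lambda$. By (9), the remaining values of $X$ contribute at most $B$. The expectation in the statement is thus $O(B+q\,\mathbb E[b(|M-m|+q)])$. The result follows from (10) and $q\le u$. □

PROPOSITION 2. *If classes $k$ and $l$ are active at a stable point and $A_k\le A_l$, then*

$$|\log\omega_k-\log\omega_l|\lesssim\Lambda^2\Big(\frac{A_l}{A_k\sigma_k}+\frac1{\sigma_l}\Big).$$

PROOF. Put $q=A_l/A_k$ and $\kappa=q/\sigma_k+1/\sigma_l$. By (8), one may assume that $k\neq l$ and that $\Lambda\kappa$ is less than a small constant. It will be shown that the left-hand side is then $O(\Lambda\kappa)$.

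*The case $\omega_lA_l>1$.* By (7), the set $E=\{n\in\mathcal X:|n_i-m_i|\le2u_i,\ i=k,l\}$ has probability at least $1/2$. Let $j=\lfloor1/(2\kappa)\rfloor$, and let $v$ be either of the vectors

$$\lfloor jq\rfloor e_k-je_l,\qquad-\lceil jq\rceil e_k+je_l.$$

Then $A_kv_k+A_lv_l\le0$ and $|v_i|\le\sigma_i\le u_i$. For $n\in E$, every integer between $n_i$ and $n_i+v_i$ lies within $3u_i=3m_i/\sigma_i$ of $m_i$, and $\sigma_i\ge1/\kappa$ is large. Hence $n+v\in\mathcal X$. As $\rho_i/m_i=e^{\omega_iA_i}$,

$$\frac{\nu_\rho(n+v)}{\nu_\rho(n)}=\exp\big(v_k\omega_kA_k+v_l\omega_lA_l+O(1)\big).$$

Summation over $E$ shows that the exponent is bounded above by a constant. The two choices of $v$ give

$$jA_l|\omega_k-\omega_l|\le\omega_kA_k+O(1)\lesssim\Lambda.$$

Therefore $|\omega_k/\omega_l-1|\lesssim\Lambda\kappa$, as required.

*The case $\omega_lA_l\le1$.* Put $p(z)=\mathbb P(S=z)$ and $d_i(z)=\mathbb E[X_i/m_i-1;S=z]$. Relation (2) becomes $p(z+A_i)=f_i(p(z)+d_i(z))$, and Proposition 1 gives

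$$\sum_{z<A_l}|d_k(z)|\lesssim\frac{\Lambda qB_k}{\sigma_k},\qquad\sum_{z<A_l}|d_l(z)|\lesssim\frac{\Lambda B_l}{\sigma_l}.\tag{11}$$

For a function $h$, split the sum of $h(z)p(z)$ over $0\le z<A_k+A_l$ in two ways, at $A_k$ and at $A_l$:

$$\sum_{z<A_k}h(z)p(z)+f_k\sum_{z<A_l}h(z+A_k)(p+d_k)(z)=\sum_{z<A_l}h(z)p(z)+f_l\sum_{z<A_k}h(z+A_l)(p+d_l)(z).$$

Take $h(z)=e^{\omega_lz}-e^{\omega_lA_l}$. In the terms involving $p$, the constant part of $h$ cancels, because $B_k+f_kB_l=B_l+f_lB_k$. Since $f_le^{\omega_lA_l}=1$, what remains is

$$\big(e^{(\omega_l-\omega_k)A_k}-1\big)\sum_{z<A_l}e^{\omega_lz}p(z)=f_l\sum_{z<A_k}h(z+A_l)d_l(z)-f_k\sum_{z<A_l}h(z+A_k)d_k(z).$$

On the right, $|h|\le e^2\omega_lA_k$ in the first sum and $|h|\le e^2\omega_lA_l$ in the second. The sum on the left is at least $B_l$, and $B_l\ge\omega_lA_l/2$. Thus (11) gives

$$\big|e^{(\omega_l-\omega_k)A_k}-1\big|\lesssim\Lambda\kappa(\omega_lA_k+B_k).$$

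As $\omega_lA_k\le1$ and $B_k\le1$, the left-hand side is at most $1/2$. Taking logarithms and using $B_k\le\omega_kA_k$, one obtains $|\omega_l-\omega_k|\lesssim\Lambda\kappa(\omega_l+\omega_k)$. This completes the proof. □

**5. The number of stable points.** The main upper bound is the following.

THEOREM 2. *For $K\ge2$ and $0<\varepsilon<1$, there is a constant $c(K,\varepsilon)$ such that every network satisfies*

$$\mathcal N_\varepsilon\le c(K,\varepsilon)\min\Big\{C^{(K-1)/2},\ C^{1-2^{1-K}}\Lambda^{4K}\Big\}.$$

Three properties of equilibrium points are needed first.

PROPOSITION 3.

1. *There are no two equilibrium points with $\rho_k<\rho'_k$ for all $k$.*
2. *There is $\eta=\eta(K,\varepsilon)\in(0,1)$ such that two stable points with $\max_k|u_k-u'_k|\le\eta$ are at total variation distance less than $\varepsilon$.*
3. *The values of $u_k$ at the equilibrium points where class $k$ is not active are covered by two intervals of length $2$.*

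PROOF. For any $\rho$, relation (2) gives

$$\mathbb E[X_lL]=m_l\big(A_l+\mathbb E[L\mid L\le C-A_l]\big)\le m_l(A_l+\mathbb EL).$$

Hence $\operatorname{Cov}(X_l,L)\le A_lm_l<A_l\beta_l\rho_l$. By (3), the function $\sum_kA_k\,\partial\phi/\partial\theta_k$ is strictly increasing in every coordinate. It vanishes at equilibrium points, which proves 1.

For 2, let $J=\{k:\min(u_k,u_k')\le\sqrt\eta\}$. For $k\in J$, both $m_k$ and $m'_k$ are at most $4\eta$. For $k\notin J$, one has $|\theta'_k-\theta_k|\le4\eta/\max(u_k,u_k')$. Put $W=\sum_{k\notin J}(\theta_k'-\theta_k)X_k$. By (7), its standard deviation under either law is at most $4K\eta$. Its two means differ by at most $8K\eta^2$, since $m_k-m_k'=u_k^2-u_k'^2$. The event

$$\{X_k=0\text{ for }k\in J,\ |W-\mathbb E_{\nu_\rho}W|\le\sqrt\eta\}$$

therefore has probability $1-O(\eta)$ under both laws. On this event their ratio is proportional to $e^W$, so it varies by a factor of at most $e^{2\sqrt\eta}$. The distance is thus $O(\sqrt\eta)$, with a constant depending only on $K$.

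For 3, drop the index $k$. If $\sigma<2$, then $0\le u-\sqrt\alpha\le m/u<2$. Now take two values $u<u'$ at which $\sigma\ge2$ and $B<a/\sigma$. Since $B=1-\beta+\beta\alpha/u^2$ and $B'>0$,

$$\beta\alpha(u^{-2}-u'^{-2})<B<\alpha/(u^2\sigma).$$

So $1-u^2/u'^2<1/(\beta\sigma)\le1/2$, and

$$u'-u\le\frac{u'^2}{2u\beta\sigma}\le\frac u{\beta\sigma}=\frac1f\le2.\qquad\square$$

PROOF OF THEOREM 2. Consider a family of stable points at mutual distances at least $\varepsilon$. By Proposition 3, their vectors $u$ are more than $\eta$ apart in the supremum norm.

Each $u_k$ lies in $[\sqrt{\alpha_k},\sqrt{\alpha_k}+\sqrt C]$. Cover the product of these intervals by a grid of half-open cubes of side $\eta$. Each cube contains at most one point. By part 1 of Proposition 3, each line of cubes in the direction $(1,\dots,1)$ has at most one occupied cube. There are $O(C^{(K-1)/2})$ such lines, which proves the first bound.

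*Types.* Order the classes so that $A_1\le\dots\le A_K$. The *type* of a point consists of:

— the set $I$ of its active classes;

— for $k\in I$, the power of two $s_k$ such that $s_k\le\sigma_k<2s_k$;

— for $k\notin I$, an interval containing $u_k$, chosen among $O(1)$ fixed intervals of length $\eta$ (part 3 of Proposition 3).

There are $O(\Lambda^K)$ types. It suffices to show that each contains $O(\Lambda^{3K}C^{1-2^{1-K}})$ points of the family. Fix a type. If $I$ is empty, it contains at most one point, so assume that $I\neq\varnothing$.

Represent a point by $t=(\log\omega_k,k\in I)$. From $f_k=\beta_k(1-\alpha_k/u_k^2)$ one computes

$$\Big|\frac{dt_k}{du_k}\Big|=\frac{2a_k}{\sigma_k\omega_kA_k}\ge\frac{2}{\sigma_k(1+\omega_kA_k)},$$

using $a_k\ge1-e^{-\omega_kA_k}\ge\omega_kA_k/(1+\omega_kA_k)$. By (8) and the monotonicity of $\sigma_k$ and $\omega_k$, this is at least $1/(\Lambda s_k)$ between any two points of the type. Consequently the boxes

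$$t+\prod_{k\in I}(-w_k,w_k),\qquad w_k=\frac\eta{2\Lambda s_k},\tag{12}$$

are pairwise disjoint.

*A volume bound.* For $l\in I$, define

$$\Sigma_l=\max_{k\in I,\,k\le l}A_ks_k,\qquad\Sigma_l^-=\max_{k\in I,\,k<l}A_ks_k,\qquad c_l=\min(s_l,\Sigma_l/\Sigma^-_l)\ge1,$$

with $\Sigma_l^-=1$ for the first element of $I$. For each other $l$, fix an index $k(l)$ achieving the maximum in $\Sigma^-_l$. By (8) and Proposition 2, all the boxes (12) lie in a region defined by inequalities

$$|t_l|\lesssim\Lambda,\qquad|t_l-t_{k(l)}|\lesssim\Lambda^2\frac{\Sigma_l}{s_l\Sigma^-_l}.\tag{13}$$

Given the preceding coordinates, $t_l$ ranges in an interval of length $O(\Lambda^2c_l/s_l)$. Comparing volumes, the number of points is

$$O\Big(\Lambda^{3K}\prod_{l\in I}c_l\Big).\tag{14}$$

If $|I|=K$, one factor can be saved. Choose $j$ with $s_j$ minimal, so that $w_j$ is maximal. Translate each box by $2iw_j(1,\dots,1)$ for $0\le i<s_j$. All these translates are disjoint. Indeed, an intersection between translates with different values of $i$ would make all the coordinates of some difference $t-t'$ nonzero and of the same sign, contrary to part 1 of Proposition 3. The translates still satisfy (13), with larger constants. The bound (14) can therefore be divided by $s_j\ge c_j$.

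In all cases, the number of points is $O(\Lambda^{3K}P_J)$, where $P_J=\prod_{l\in J}c_l$ for some $J\subset I$ with $|J|\le K-1$.

*The exponent.* It remains to prove that $P_J\le C^{1-2^{-|J|}}$. This is clear for $J=\varnothing$. Otherwise let $l=\max J$ and $J'=J\setminus\{l\}$. If $c_l=1$, then $P_J=P_{J'}$. If $c_l>1$, then $\Sigma_l=A_ls_l\le C/s_l$. The ratios $\Sigma_k/\Sigma_k^-$ are at least $1$ and their product telescopes, so

$$P_J\le\Sigma_l\le C/s_l.$$

Also $P_J\le P_{J'}s_l$. Multiplying the two inequalities gives $P_J^2\le CP_{J'}$, and the claim follows by induction. □

**6. Multistability of the asymptotic dynamical system.** The exponent of Theorem 2 is attained when each requirement is a large multiple of the typical fluctuation of the load of the smaller classes. Many different ways of filling a node exactly then give rise to stable points.

THEOREM 3. *Let $K\ge2$ and $0<\varepsilon<1$. There is $c>0$ such that, for every sufficiently large $C$, some network with $K$ classes, $\gamma_k=1$, $\mu_k=0$ and $\lambda_k\ge1$ has at least*

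$$c\,C^{1-2^{1-K}}$$

*asymptotically stable points at mutual total variation distances at least $\varepsilon$.*

PROOF. Constants $R_1,\dots,R_K\ge2$, independent of $C$, will be chosen below. Define recursively

$$A_1=1,\qquad s_k=\sqrt{C/A_k},\qquad q_k=\lceil4R_ks_k\rceil,\qquad A_{k+1}=q_kA_k\quad(k<K).$$

Since $s_{k+1}^2=s_k^2/q_k$, each $s_k$ is of order $C^{2^{-k}}$.

*The boxes.* Let $\mathcal A$ be the set of $n\in\mathbb N^K$ such that

$$\sum_kA_kn_k=C,\qquad\frac{s_k^2}{2K}\le n_k\le\frac{s_k^2}K\quad(k<K).$$

Given $n_1,\dots,n_{k-1}$, the condition that $A_{k+1}$ divide $C-\sum_{i\le k}A_in_i$ fixes the residue of $n_k$ modulo $q_k$. This leaves order $s_k$ choices for each $k<K$. The last coordinate is then determined and lies in $[s_K^2/K,s_K^2]$. Thus $|\mathcal A|$ is of order $s_1\cdots s_{K-1}$, that is, of order $C^{1-2^{1-K}}$.

For $n\in\mathcal A$, put

$$Q_n=\prod_{k=1}^K[n_k-R_ks_k,\,n_k].$$

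For large $C$, every $\rho\in Q_n$ satisfies $s_k^2/(3K)\le\rho_k\le s_k^2$. Since $\beta_k=1$ and $\alpha_k=\lambda_k$, relation (3) reads

$$\partial\phi/\partial\theta_k=\rho_kB_k(\rho)-\lambda_k.\tag{15}$$

It will be shown that one choice of $\lambda$ makes (15) negative on the lower $k$th face and positive on the upper $k$th face of every box.

*The blocking probabilities.* Fix $\rho\in Q_n$. Let $\xi_1,\dots,\xi_K$ be independent Poisson variables of means $\rho_1,\dots,\rho_K$, and put $D_j=\xi_j-n_j$. Then $\nu_\rho$ is the law of $\xi$ conditioned on $\sum_jA_jD_j\le0$. A Poisson variable whose mean is at most an integer $n_j$ is at most $n_j$ with probability at least $1/2$. The conditioning event therefore has probability at least $2^{-K}$, and

$$\mathbb P(E_k)\le B_k(\rho)\le2^K\mathbb P(E_k),\qquad E_k=\Big\{-A_k<\sum_jA_jD_j\le0\Big\}.$$

Because $A_k$ divides $A_j$ for $j\ge k$,

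$$E_k=\Big\{T_k+\sum_{j\ge k}\frac{A_j}{A_k}D_j=0\Big\},\qquad T_k=\Big\lceil\frac1{A_k}\sum_{i<k}A_iD_i\Big\rceil.$$

For $i<k$ one has $A_i\mathbb E|D_i|\le A_i(R_i+1)s_i\le A_{i+1}\le A_k$. Hence $\mathbb E|T_k|\le K$ and $\mathbb P(|T_k|>s_k)\le K/s_k=o(1)$.

On the face $\rho_k=n_k$, consider the event that $|T_k|\le s_k$, $D_k=-T_k$ and $D_j=0$ for all $j>k$. It is contained in $E_k$. By Stirling's formula, for large $C$,

$$\rho_kB_k(\rho)\ge\kappa_kv_k,\qquad v_k=\frac{s_k^2}{s_ks_{k+1}\cdots s_K},\tag{16}$$

where $\kappa_k>0$ depends only on $K$ and $R_{k+1},\dots,R_K$.

Now consider the face $\rho_k=n_k-R_ks_k$, and let $c_K$ denote constants depending only on $K$. For $j\ge k$, given $\xi_1,\dots,\xi_{j-1}$, the event $E_k$ confines $\xi_j$ to at most one residue class modulo $q_j$, or to at most one value if $j=K$. By (4), this has probability at most $c_K/s_j$.

For $j=k$ and $|T_k|\le s_k$ more is true. The admissible values are $n_k-T_k+iq_k$ with $i\in\mathbb Z$, and only $i=0$ if $k=K$. Their distances from $\rho_k$ are at least $(|i|+1)R_ks_k/2$. By (4), their total probability is at most $c_Ke^{-R_k/2}/s_k$. Successive conditioning gives, on this face,

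$$\rho_kB_k(\rho)\le c_K\big(e^{-R_k/2}+o(1)\big)v_k.\tag{17}$$

All these estimates are uniform over $n\in\mathcal A$ and over the faces.

*Choice of the parameters.* Choose $R_K,R_{K-1},\dots,R_1$, in this order, so large that

$$c_Ke^{-R_k/2}\le\kappa_k/4,\qquad2^{K+1}/R_k^2\le1-\varepsilon.$$

By (16) and (17), for large $C$, every $\lambda$ in the open box $\prod_k(\kappa_kv_k/2,\kappa_kv_k)$ gives the required signs in (15). Each $v_k$ is of order $C^{2^{-K}}$, so $\lambda_k\ge1$. The minimum of $\phi$ on each $Q_n$ is then attained in the interior.

By Sard's theorem, $\lambda$ can be taken to be a regular value of the map $\theta\mapsto(\rho_kB_k(\rho))_k$, whose Jacobian is the Hessian of $\phi$ in the variables $\theta$. All these minima are then strict. By Theorem 1 they give asymptotically stable points.

*Separation.* Let $\rho\in Q_n$ and $\rho'\in Q_{n'}$ with $n\ne n'$. The first index $k$ at which $n$ and $n'$ differ is less than $K$, and $q_k$ divides $n_k-n'_k$. So $|\rho_k-\rho_k'|\ge3R_ks_k$. Chebyshev's inequality for $\xi_k$ gives

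$$\nu_\rho\big(|X_k-\rho_k|\ge R_ks_k\big)\le2^K/R_k^2,$$

and likewise for $\rho'$. The total variation distance between $\nu_\rho$ and $\nu_{\rho'}$ is therefore at least $1-2^{K+1}/R_k^2\ge\varepsilon$. □

If $\lambda_k/\gamma_k\ge C^{-b}$ for all $k$, then $\Lambda=O(\log C)$. Theorems 2 and 3 thus give the two-sided estimate of the Introduction. For $K=2$, the first bound of Theorem 2 gives the exact order $\sqrt C$.
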